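# A short proof of well-posedness for parabolic equations on evolving Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Alphonse, Elliott and Stinner on the equation $L\dot u+Au+\Lambda u=f$ on evolving Hilbert spaces. We prove the energy inequality only for functions that are differentiable in time, and apply it to the solutions $v$ of $v\pm hv'=w$. The plus sign gives existence and the minus sign gives uniqueness. The density and transport theorems, on which the earlier proofs rest, become corollaries. The same substitution proves the accompanying regularity theorem. The "evolving space equivalence" assumed in the original theorems is not needed.

## 1. Introduction

The main theorem of Alphonse, Elliott and Stinner [1, Theorem 3.6] says that

$$L\dot u+Au+\Lambda u=f,\qquad u(0)=u_0$$

is well posed in the space $W$ of functions with a square-integrable weak material derivative on an evolving triple $V(t)\subset H(t)\subset V^*(t)$. A second theorem [1, Theorem 3.13] gives $\dot u\in L^2_H$ for more regular data.

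### Known proofs

There are three standard routes to the main theorem.

1. **Inf-sup.** The proof in [1, §4], following Olshanskii, Reusken and Xu [10], verifies the Banach–Nečas–Babuška conditions. It lifts $u_0$ using parabolic theory on a fixed space, constructs a test function for the inf-sup bound, and analyses the adjoint problem. Le and Van Bockstal [7] recently used the same method for evolving interfaces.
2. **Galerkin.** The proof sketched in [1, §5.4], following Dziuk and Elliott [5], solves finite-dimensional problems and takes weak limits. The regularity theorem in [1] is also proved this way.
3. **Lions' representation theorem.** This is the shortest route I know on fixed spaces; see [8], [13, Chapter III] and [3]. It adapts to the present setting. It produces a distributional solution, which must then be shown to lie in $W$, to attain $u_0$, and to be unique.

All three use the *transport theorem*, which is integration by parts for two arbitrary elements of $W$. That theorem rests on the density of smooth functions in $W$. In [1], and in its Banach space extension [2], density is imported from the Lions–Magenes theory through an additional hypothesis, the *evolving space equivalence*. In [7] it is proved by estimating commutators with a mollifier. All three routes must also show that a distributional solution, of the equation or of its adjoint, belongs to $W$, and must recover its value at an endpoint.

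### What is new

The proof below omits both of these stages. It uses no inf-sup or representation theorem, no discretisation and no parabolic theory on a fixed space.

The idea is to solve $v\pm hv'=w$, where $w$ is a putative obstruction to existence or uniqueness. The one error term that contains a time derivative then has a favourable sign and can be discarded. What remains is $\|v\|\le C\|v-w\|$ in $L^2(0,T;V)$. Since $v\to w$ as $h\to0$, this forces $w=0$.

We obtain both theorems of [1] in full. We do not use the evolving space equivalences, the converse implication in hypothesis (L6), or the basis conditions (B1)–(B3). Section 5 gives an example where the equivalence fails.

The ingredients are classical. Exponential averaging in time, and the sign of its error term, are familiar from the work of Brezis and Lions on uniqueness and regularity for parabolic variational inequalities (see [9, Chapter 2]), and from Landes [6]. Picard, Trostorff, Waurick and Wehowski [12] use the same averages, together with commutator identities and an adjoint operator. Equations $(Ru)'+Au=f$ have also been solved in their natural spaces by other methods; see Showalter [13] and Paronetto [11]. For regularity on fixed spaces see [4]. The contribution here is the direct argument of Sections 3 and 4.

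We use only basic Hilbert space theory and standard facts about Bochner spaces: Pettis' measurability theorem, $L^2$ duality, continuity of translations, and the absolute continuity of $H^1$ functions with their product rule. No result of [1] is used.

## 2. Setting and statements

### Spaces

In [1], $V(t)\subset H(t)$ are real separable Hilbert spaces for $0\le t\le T$, with dense and continuous embedding. Write $V=V(0)$ and $H=H(0)$, with norms $\|\cdot\|$ and $|\cdot|$. There are isomorphisms $\phi_t:H\to H(t)$ that restrict to isomorphisms $V\to V(t)$. These maps and their inverses are uniformly bounded.

We use $\phi_t$ as coordinates: we write $x$ for $\phi_tx$, and identify $g\in V^*(t)$ with $\phi_t^*g\in V^*$. This preserves the duality pairing $\langle\cdot,\cdot\rangle$. By their definitions, the spaces $L^2_V$, $L^2_H$, $L^2_{V^*}$ of [1] become

$$\mathcal V=L^2(0,T;V),\qquad \mathcal H=L^2(0,T;H),\qquad \mathcal V^*=L^2(0,T;V^*),$$

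with equivalent norms. The evolution is recorded by $b(t;x,y)=(\phi_tx,\phi_ty)_{H(t)}$. From the assumptions of [1, §§2.3–2.4] we keep only the following.

**(S)** The inner products $b(t;\cdot,\cdot)$ are uniformly equivalent to that of $H$. For $x,y\in H$, the function $b(\cdot\,;x,y)$ is differentiable and $|\partial_tb(t;x,y)|\le C|x||y|$.

Throughout, $c$ and $C$ are positive constants that depend only on $T$ and the constants in the hypotheses. We usually omit the argument $t$.

Define $J(t),\Lambda(t):H\to V^*$ by

$$\langle Jx,y\rangle=b(t;x,y),\qquad \langle\Lambda x,y\rangle=\partial_tb(t;x,y).$$

Thus $J(t)$ is the inclusion $H(t)\subset V^*(t)$ in our coordinates. The *weak material derivative* $\dot u\in\mathcal V^*$ of $u\in\mathcal V$ is defined in [1] by

$$\int_0^T\langle\dot u+\Lambda u,\eta\rangle=-\int_0^T\langle Ju,\eta'\rangle\qquad\text{for all }\eta\in C_c^\infty((0,T);V).$$

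In other words, the solution space $W=W(V,V^*)$ of [1] is

$$W=\{u\in\mathcal V: Ju\in H^1(0,T;V^*)\},\qquad (Ju)'=\dot u+\Lambda u. \tag{1}$$

Its norm is given by $\|u\|_W^2=\|u\|_{\mathcal V}^2+\|\dot u\|_{\mathcal V^*}^2$. It is complete because $\mathcal V$ and $H^1(0,T;V^*)$ are.

### Operators

The following hypotheses on the linear operators $A(t)$ and $L(t)$ are contained in [1, Assumptions 3.2 and 3.3]. Pointwise conditions hold for almost every $t$.

**(A)** $A(t):V\to V^*$ is weakly measurable and uniformly bounded, and $\langle Ax,x\rangle\ge c\|x\|^2-C|x|^2$.

**(La)** $L$ maps $\mathcal V^*$ into itself, and $c\|g\|_{\mathcal V^*}\le\|Lg\|_{\mathcal V^*}\le C\|g\|_{\mathcal V^*}$.

**(Lb)** $L$ restricts to an operator on $\mathcal H$, so that $LJ=JL$. On $H$ with the inner product $b(t;\cdot,\cdot)$, the operator $L(t)$ is symmetric, uniformly bounded and uniformly coercive.

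**(Lc)** If $u\in W$, then $Lu\in W$, with material derivative $L\dot u+\dot Lu$. Here $\dot L:\mathcal V\to\mathcal V^*$ acts pointwise in time, and $\|\dot L(t)x\|_{V^*}\le C|x|$.

Put $G=A+\Lambda$ and

$$Pu=L\dot u+Gu.$$

The operator $P:W\to\mathcal V^*$ is bounded.

**Theorem 1 (well-posedness).** *Assume* (S), (A) *and* (La)–(Lc). *Then $W\subset C([0,T];H)$. For every $f\in\mathcal V^*$ and $u_0\in H$ there is exactly one $u\in W$ with $Pu=f$ and $u(0)=u_0$, and*

$$\|u\|_W+\max_{[0,T]}|u|\le C\big(|u_0|+\|f\|_{\mathcal V^*}\big).$$

For regularity, fix a sequence $(\chi_j)$ with dense span in $V$. Let $Y$ be the space of finite sums $\sum_j\alpha_j(t)\chi_j$ with $\alpha_j\in H^1(0,T)$. The next hypothesis is contained in [1, (A3)–(A8)].

**(R)** There are bilinear forms with $\langle A(t)x,y\rangle=a_s(t;x,y)+a_n(t;x,y)$ and

$$0\le a_s(x,x)\le C\|x\|^2,\qquad |a_n(x,y)|\le C\|x\||y|.$$

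For $v\in Y$, the function $q=a_s(v,v)$ is absolutely continuous and $|q'-2a_s(v,v')|\le C\|v\|^2$.

**Theorem 2 (regularity).** *Assume also* (R), *and let $f\in\mathcal H$ and $u_0\in V$. Then the solution of $Pu=Jf$, $u(0)=u_0$ belongs to $H^1(0,T;H)$, satisfies $\dot u=Ju'$, and obeys*

$$\|u\|_{\mathcal V}+\|u'\|_{\mathcal H}\le C\big(\|u_0\|+\|f\|_{\mathcal H}\big).$$

In the notation of [1], which suppresses $J$, this says that $u\in W(V,H)$, with the stated bound on its norm.

## 3. Proof of Theorem 1

### Preliminaries

Let $X=H^1(0,T;V)$ and $B=JL$. By (Lb), for $x,y\in V$,

$$\langle Bx,y\rangle=\langle By,x\rangle,\qquad c|x|^2\le\langle Bx,x\rangle\le C|x|^2,\qquad \|Bx\|_{V^*}\le C|x|.$$

By (S), $J$ is Lipschitz in $t$, and the ordinary product rule gives $(Jv)'=Jv'+\Lambda v$ for $v\in H^1(0,T;H)$. So every $v\in\mathcal V\cap H^1(0,T;H)$, and in particular every $v\in X$, lies in $W$ and satisfies

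$$\dot v=Jv',\qquad Pv=Bv'+Gv. \tag{2}$$

For $u\in W$, apply (1) to $Lu$ and use (Lc). This gives $Bu\in H^1(0,T;V^*)$ and $(Bu)'=L\dot u+\dot Lu+\Lambda Lu$. We always take the continuous representative of $Bu$. With $\rho(t)=e^{-\gamma t}$, the identity becomes

$$(\rho Bu)'=\rho\,(Pu-Ku),\qquad K:=G-\dot L-\Lambda L+\gamma B. \tag{3}$$

The operators $G(t),K(t):V\to V^*$ are uniformly bounded. Moreover, with constants independent of $\gamma$,

$$\langle (G+K)x,x\rangle\ge c\|x\|^2-C|x|\|x\|+(c\gamma-C)|x|^2 .$$

By Young's inequality we can fix $\gamma>0$ so that $\langle(G+K)x,x\rangle\ge c\|x\|^2$. Write

$$[g,w]=\int_0^T\rho\,\langle g,w\rangle\qquad(g\in\mathcal V^*,\ w\in\mathcal V).$$

Finally, for $w\in\mathcal V$ and $h>0$ define

$$R_h^+w(t)=\frac1h\int_0^te^{-(t-s)/h}w(s)\,ds,\qquad R_h^-w(t)=\frac1h\int_t^Te^{-(s-t)/h}w(s)\,ds.$$

Then $v=R_h^\pm w$ belongs to $X$ and solves $v\pm hv'=w$. It satisfies $v(0)=0$ for the plus sign and $v(T)=0$ for the minus sign. Extending $w$ by zero, continuity of translations gives

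$$\|R_h^\pm w-w\|_{\mathcal V}\le\int_0^\infty e^{-s}\|w(\cdot\mp hs)-w\|_{\mathcal V}\,ds\longrightarrow0\qquad(h\to0). \tag{4}$$

### Step 1. The energy inequality on $X$

For $v\in X$ put $e=\langle\rho Bv,v\rangle$. This function is absolutely continuous. The bounds $c|v|^2\le e\le C|v|^2$ hold almost everywhere, hence everywhere by continuity. By (3), the symmetry of $B$, and (2),

$$e'=\rho\langle Pv-Kv,v\rangle+\rho\langle Bv',v\rangle=\rho\langle 2Pv-(G+K)v,v\rangle .$$

Therefore

$$e(\tau)+c\int_0^\tau\|v\|^2\le e(0)+2\int_0^\tau\rho\langle Pv,v\rangle\qquad(0\le\tau\le T). \tag{5}$$

Young's inequality bounds $\max|v|$ and $\|v\|_{\mathcal V}$. Since $L\dot v=Pv-Gv$, hypothesis (La) then bounds $\dot v$. Thus

$$\|v\|_W+\max_{[0,T]}|v|\le C\big(|v(0)|+\|Pv\|_{\mathcal V^*}\big)\qquad(v\in X). \tag{6}$$

### Step 2. The space $\{Pv: v\in X,\ v(0)=0\}$ is dense in $\mathcal V^*$

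Suppose that $w\in\mathcal V$ satisfies $[Pv,w]=0$ for all such $v$. We must show that $w=0$. Take $v=R_h^+w$, so that $v-w=-hv'$. By (5) and (2),

$$c\|v\|_{\mathcal V}^2\le[Pv,v]=[Pv,v-w]=-h[Bv',v']+[Gv,v-w]\le C\|v\|_{\mathcal V}\|v-w\|_{\mathcal V}.$$

Let $h\to0$. By (4), $w=0$.

### Step 3. Existence and the estimate

Choose $x_n\in V$ with $x_n\to u_0$ in $H$, and regard $x_n$ as a constant function. Applying Step 2 to $f-Px_n$, we find $v_n\in X$ with $v_n(0)=x_n$ and $Pv_n\to f$ in $\mathcal V^*$.

By (6), the sequence $(v_n)$ is Cauchy in $W$ and in $C([0,T];H)$. Its limit $u$ satisfies $Pu=f$, $u(0)=u_0$ and the stated estimate.

### Step 4. Uniqueness

We show that if $u\in W$, $Pu=0$ and $(Bu)(0)=0$, then $u=0$. This applies to the difference of two solutions in $W\cap C([0,T];H)$, because $\|Bu\|_{V^*}\le C|u|$ almost everywhere and both sides are continuous.

Take $v=R_h^-u$ and put $z=v-u=hv'$. Then $z\in W$, $Pz=Pv$ and $(Bz)(0)=(Bv)(0)$. Integrate the derivative of $\langle\rho Bz,v\rangle$, using (3) and $v(T)=0$. With $e=\langle\rho Bv,v\rangle$ as before, we get

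$$-e(0)=[Pv,v]-[Kz,v]+h[Bv',v'].$$

The last term is nonnegative, and so is $e(0)$. Hence (5) gives

$$c\|v\|_{\mathcal V}^2\le e(0)+[Pv,v]\le[Kz,v]\le C\|v\|_{\mathcal V}\|v-u\|_{\mathcal V}.$$

Let $h\to0$. By (4), $u=0$.

Steps 1–4 prove the theorem as posed in [1], where the inclusion $W\subset C([0,T];H)$ is already part of the framework that gives $u(0)$ its meaning. The inclusion also follows from what we have just proved.

### Step 5. Every element of $W$ is continuous

The space $W$ depends only on $b$. We may therefore take $L=I$, so that $B=J$, and take $A$ to be the Riesz map of $V$.

Let $u\in W$ and $u_1=(t/T)u$. By (1), $u_1\in W$ and $(Bu_1)(0)=0$. By Step 4, $u_1$ equals the solution constructed in Step 3 with right-hand side $Pu_1$ and initial value $0$. So $u_1\in C([0,T];H)$.

Hypothesis (S) and the description (1) of $W$ are preserved by the time reversal $t\mapsto T-t$. The same conclusion therefore holds for $(1-t/T)u$, and hence for $u$. ∎

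## 4. Proof of Theorem 2

Let $v\in Y$ and $q=a_s(v,v)$. By (2), (R) and Young's inequality,

$$\langle Pv,v'\rangle=\langle Bv',v'\rangle+a_s(v,v')+a_n(v,v')+\langle\Lambda v,v'\rangle\ge c|v'|^2+\tfrac12q'-C\|v\|^2 .$$

By continuity, $0\le q\le C\|v\|^2$ holds at every time. So

$$\int_0^T\rho q'=\rho(T)q(T)-q(0)+\gamma\int_0^T\rho q\ge-C\|v(0)\|^2,$$

and consequently

$$c\|v'\|_{\mathcal H}^2\le[Pv,v']+C\big(\|v(0)\|^2+\|v\|_{\mathcal V}^2\big). \tag{7}$$

The space $Y$ is dense in $X$, as one sees by applying the orthogonal projections of $V$ onto $\operatorname{span}(\chi_1,\dots,\chi_n)$. Every term of (7) is continuous on $X$, so (7) holds for all $v\in X$.

Now let $u$ be the solution, and take

$$v=u_0+R_h^+(u-u_0).$$

Then $v\in X$, $v(0)=u_0$ and $u-v=hv'$. Apply (5) to $v_n-v$, with $v_n$ from Step 3, and let $n\to\infty$. The initial term tends to zero, so

$$0\le[P(u-v),u-v]=h\,[Jf-Pv,v'].$$

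Thus $[Pv,v']\le C\|f\|_{\mathcal H}\|v'\|_{\mathcal H}$, and (7) yields

$$\|v'\|_{\mathcal H}\le C\big(\|f\|_{\mathcal H}+\|u_0\|+\|v\|_{\mathcal V}\big).$$

As $h\to0$, we have $v\to u$ in $\mathcal V$ by (4), while $v'$ stays bounded in $\mathcal H$. Any weak limit point of $v'$ is the derivative of $u$. Hence $u\in H^1(0,T;H)$, and the last inequality holds with $u$ in place of $v$. Theorem 1 bounds $\|u\|_{\mathcal V}$, and (2) gives $\dot u=Ju'$. ∎

## 5. Two remarks

**Density and the transport theorem are corollaries.** Steps 3 and 5 show that every $u\in W$ is a limit of elements of $X$, both in $W$ and uniformly in $H$. For $u,v\in X$, the product rule gives

$$b(t;u(t),v(t))-b(s;u(s),v(s))=\int_s^t\big(\langle\dot u,v\rangle+\langle\dot v,u\rangle+\langle\Lambda u,v\rangle\big).$$

Passing to the limit proves this for all $u,v\in W$, under (S) alone.

**The evolving space equivalence is a real restriction.** That hypothesis requires $W$ to coincide, with equivalent norms, with the fixed space $\mathcal W=\mathcal V\cap H^1(0,T;V^*)$ built on the triple at time $0$.

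Take $V(t)=H_0^1(-1,1)$ and $\phi_t=I$, and let $H(t)$ be $L^2(-1,1)$ with the inner product

$$b(t;x,y)=\int_{-1}^1(1+t\omega)\,xy\,d\xi,\qquad \omega=\mathbf 1_{(0,1)}.$$

Then (S) holds. Choose $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and put $x_k=\partial_\xi\big(\psi(k\xi)\big)$. In $H^{-1}$ we have $x_k\to0$ in norm, whereas $\omega x_k\rightharpoonup-\delta_0$. For $u=n^{-1}\sin(nt)\,x_k$ and $n\to\infty$,

$$\|u\|_{\mathcal W}^2\to\frac T2\|x_k\|_{H^{-1}}^2,\qquad \|u\|_W^2\to\frac12\int_0^T\|(1+t\omega)x_k\|_{H^{-1}}^2\,dt .$$

As $k\to\infty$, the first limit tends to zero and the second does not. So the norms are not equivalent. Theorems 1 and 2 still apply, for example with $L=I$ and $A$ the Dirichlet Laplacian $-\partial_\xi^2$.

## References

1. A. Alphonse, C. M. Elliott, B. Stinner, *An abstract framework for parabolic PDEs on evolving spaces*, Port. Math. 72 (2015); arXiv:1403.4500.
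2. A. Alphonse, D. Caetano, A. Djurdjevac, C. M. Elliott, *Function spaces, time derivatives and compactness for evolving families of Banach spaces with applications to PDEs*, J. Differential Equations 353 (2023); arXiv:2105.07908.
3. W. Arendt, I. Chalendar, R. Eymard, *Lions' representation theorem and applications*, arXiv:2204.04414.
4. W. Arendt, D. Dier, H. Laasri, E. M. Ouhabaz, *Maximal regularity for evolution equations governed by non-autonomous forms*, arXiv:1303.1166.
5. G. Dziuk, C. M. Elliott, *Finite elements on evolving surfaces*, IMA J. Numer. Anal. 27 (2007), 262–292.
6. R. Landes, *On the existence of weak solutions for quasilinear parabolic initial-boundary value problems*, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981), 217–237.
7. V. C. Le, K. Van Bockstal, *Parabolic PDEs on a fixed domain with evolving subdomains: function spaces and well-posedness*, arXiv:2510.14373.
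8. J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.
9. J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.
10. M. A. Olshanskii, A. Reusken, X. Xu, *An Eulerian space-time finite element method for diffusion problems on evolving surfaces*, SIAM J. Numer. Anal. 52 (2014), 1354–1377.
11. F. Paronetto, *Existence results for a class of evolution equations of mixed type*, J. Funct. Anal. 212 (2004), 324–356.
12. R. Picard, S. Trostorff, M. Waurick, M. Wehowski, *On non-autonomous evolutionary problems*, arXiv:1302.1304.
13. R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, American Mathematical Society, 1997.
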